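# Hilbert space-valued FIARMA processes with an arbitrary bounded memory operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Roueff characterized the Hilbert space-valued ARMA processes to which the filter $(1-B)^{-D}$ can be applied, when the memory operator $D$ is normal. We solve this problem for every bounded $D$: the process exists if and only if finitely many explicit Lyapunov equations have positive trace-class solutions. We also treat general short-memory inputs and determine all possible spectra of $D$. We then remove normality from the prediction theory, and remove normality, compactness and Sobolev-type conditions from the estimation theory. In particular, $D$ can be estimated consistently in the strong operator topology over a noncompact class of operators, under ergodicity and a second moment.

## 1. Setting and previous results

Let $H$ be a separable complex Hilbert space. We write $\|\cdot\|$ for the operator norm, and $\|\cdot\|_1,\|\cdot\|_2$ for the norms of the trace class $S_1$ and the Hilbert–Schmidt class $S_2$. For a bounded operator $D$, put
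$$\operatorname{Re}D=(D+D^*)/2,\qquad \omega(D)=\max\{\operatorname{Re}\zeta:\zeta\in\sigma(D)\}.$$
The spectral radius formula gives
$$\|e^{tD}\|\le C_\eta e^{(\omega(D)+\eta)t}\qquad(t\ge0,\ \eta>0).\tag{1}$$
For $|z|\le1$, let $(1-z)^D=\exp(D\log(1-z))$, with value $0$ at $z=1$. On the unit circle we write $z=e^{-i\lambda}$. The backshift is $B$.

Let $X$ be a centered weakly stationary $H$-valued process with spectral measure $\nu=g\,d\mu$, where $\mu=\operatorname{tr}\nu$. For an operator function $\Phi$ on the circle, set
$$\|\Phi\|_X^2=\int\|\Phi g\Phi^*\|_1\,d\mu .$$
We use the standard facts on filtering from [DR, §2.2] and [DR2]. The process $\Phi(B)X$ *exists* exactly when $\|\Phi\|_X<\infty$. It then has spectral measure $\Phi g\Phi^*d\mu$, so $E\|\Phi(B)X_t\|^2=\|\Phi\|_X^2$. Filters compose by multiplying transfer functions. We write $\mathcal H^X_t$ for the closed span in $L^2$ of the variables $AX_s$, with $s\le t$ and $A$ bounded.

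An ARMA process is $X=\phi(B)^{-1}\vartheta(B)Z$. Here $Z$ is white noise with covariance $\Sigma\in S_1$, the operator polynomials satisfy $\phi(0)=\vartheta(0)=I$, and $\phi$ is invertible on the circle. When it exists, $(1-B)^{-D}X$ is called a FIARMA process.

Li, Robinson and Shang [LRS] treated scalar $D$. Related linear processes were studied for multiplication operators in [CR] and for normal operators in [Dü]. The most general FIARMA results that I know are those of Durand and Roueff [DR]:

* **Existence** (Theorem 3.4): a necessary and sufficient condition when $D$ is normal.
* **Prediction** (Theorem 4.4): the best linear predictor when $D$ is normal.
* **Periodogram functionals** (Theorems 1.1 and 4.3): trace-norm convergence of each empirical autocovariance, and uniform convergence over compact families of continuous filters that preserve a Sobolev-type subspace containing the data.
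* **Estimation** (Theorem 4.6): consistency over compact models satisfying such a Sobolev condition, where either $D=0$ throughout or $D$ is normal with strictly positive real part.

Related later work assumes a self-adjoint memory operator [DZ] or a common eigenbasis [DRZ]. Ruiz-Medina [RM] proves weak consistency for a parametric family of memory operators. For finite-dimensional parametric models, consistency over arbitrarily large memory ranges is proved in [HR, Ni].

## 2. Results

### 2.1 Existence

**Theorem 1.** *Let $D$ be any bounded operator and $X$ an ARMA process. Put*
$$P_n=\frac{d^n}{dw^n}\,\phi(e^w)^{-1}\vartheta(e^w)\Big|_{w=0}.$$
*The following are equivalent.*

1. *$(1-B)^{-D}X$ exists.*
2. *For every integer $n\ge0$,*
$$J_n:=\int_0^\infty e^{-(2n+1)t}\,\|e^{tD}P_n\Sigma^{1/2}\|_2^2\,dt<\infty .$$
3. *For every integer $n\ge0$, there is a trace-class operator $Q\ge0$ with*
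$$(2n+1)Q-DQ-QD^*=P_n\Sigma P_n^*.$$

*Conditions 2 and 3 hold automatically for $n>\omega(D)-\frac12$.*

Suppose $D$ is normal, so that $UDU^*$ is multiplication by a function $d$ on some $L^2(\xi)$, with $U$ unitary. Let $\sigma_n^2(v)=E|(UP_nZ_0)(v)|^2$. Tonelli's theorem gives
$$J_n=\int\frac{\sigma_n^2}{(2n+1-2\operatorname{Re}d)_+}\,d\xi\qquad(0/0=0).$$
This recovers [DR, Theorem 3.4].

The ARMA structure can also be dropped.

**Theorem 2.** *Let $D$ be bounded. Let $X$ be centered and weakly stationary, with autocovariances $\Gamma(h)$ satisfying $\sum_h(1+|h|)^r\|\Gamma(h)\|_1<\infty$ for some $r\ge0$ with $r>2\omega(D)-1$. Put $\Omega_n=\sum_hh^n\Gamma(h)$. Then $(1-B)^{-D}X$ exists if and only if*
$$\int_0^\infty e^{-(n+1)t}\|e^{tD}\Omega_ne^{tD^*}\|_1\,dt<\infty\quad\text{for all integers }0\le n\le r.$$
*If $\omega(D)<1$, this says that $Q-DQ-QD^*=\sum_h\Gamma(h)$ has a trace-class solution $Q\ge0$. The threshold $2\omega(D)-1$ cannot be lowered.*

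Call $D$ *admissible* if $(1-B)^{-D}Z$ exists for some white noise with injective covariance. A normal admissible operator has $\omega(D)\le\frac12$. The general case is quite different.

**Theorem 3.** *Let $\dim H=\infty$. A nonempty compact set $K\subset\mathbb C$ is the spectrum of an admissible operator if and only if every connected component of $K$ meets $\{\operatorname{Re}\zeta\le\frac12\}$.*

For example, $\{\frac12\}$ and $[\frac12,100]$ both occur.

### 2.2 Prediction

**Theorem 4.** *Let $D$ be bounded and let $X$ be centered and weakly stationary with $\mu(\{0\})=0$. If $Y=(1-B)^{-D}X$ exists, then*
$$\mathcal H^Y_t=\mathcal H^X_t\quad\text{and}\quad Y_t-X_t\in\mathcal H^X_{t-1}.$$
*Thus $X$ and $Y$ have the same innovations. If $X$ is ARMA with $\phi,\vartheta$ invertible on the closed unit disc, the projection of $Y_t$ on $\mathcal H^Y_{t-1}$ is*
$$Y_t-Z_t=\big[I-\vartheta(B)^{-1}\phi(B)(1-B)^D\big]Y_t.$$

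### 2.3 Estimation

In this subsection, $X$ is strictly stationary and ergodic with $E\|X_0\|^2<\infty$. Put $Y_t=X_t-EX_0$, and let $\nu,\mu$ refer to $Y$. Bars denote sample means. The ergodic theorems give $\bar Y_n\to0$ almost surely and in $L^2$; in particular $\mu(\{0\})=0$. Define
$$d_n(\lambda)=n^{-1/2}\sum_{t=1}^n(X_t-\bar X_n)e^{-it\lambda},\qquad \nu_n(d\lambda)=d_n(\lambda)\otimes d_n(\lambda)\,\frac{d\lambda}{2\pi}.$$
Write $\operatorname{osc}(F;\Delta)=\sup_{u,v\in\Delta}\|F(u)-F(v)\|$.

**Theorem 5.** *Let $\mathcal F$ be a uniformly bounded family of measurable operator functions on the circle such that*
$$w(\delta):=\sup_{F\in\mathcal F}\int\operatorname{osc}\big(F;(\lambda-\delta,\lambda+\delta)\big)\,\mu(d\lambda)\to0\qquad(\delta\to0).$$
*Then, almost surely,*
$$\sup_{F,G\in\mathcal F}\Big\|\int F\,d\nu_n\,G^*-\int F\,d\nu\,G^*\Big\|_1\to0.$$

The condition on $w$ is modeled on Billingsley and Topsøe [BT]. It holds for every equicontinuous family, so Theorem 5 contains [DR, Theorems 1.1 and 4.3].

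A *bounded model* is any set $\Theta$ of triples $\theta=(D,\phi,\vartheta)$, with polynomials of bounded degree, such that for some $M\ge1$,
$$\|D\|\le M,\qquad \|\phi(z)^{\pm1}\|\le M,\qquad\|\vartheta(z)^{\pm1}\|\le M\qquad(|z|\le1).$$
We call it *compact* if it is parametrized norm-continuously by a compact metric space. All models in [DR, Theorem 4.6] are of this kind. Define
$$F_\theta(z)=\vartheta(z)^{-1}\phi(z)(1-z)^D=\sum_{k\ge0}\pi_k(\theta)z^k\qquad(|z|<1).$$
The prediction risk is $R(\theta)=\|F_\theta\|_Y^2\in[0,\infty]$, and $R_*=\inf_\Theta R$. The model is *well specified* if $Y$ is a FIARMA process with parameter $\theta_0=(D_0,\phi_0,\vartheta_0)\in\Theta$. All estimators are assumed measurable.

The estimator of [DR] is any $\hat\theta_n$ that minimizes
$$\Lambda_n(\theta)=\operatorname{tr}\int F_\theta\,d\nu_n\,F_\theta^*$$
up to an error tending to zero almost surely. Put
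$$\hat X_{n+1}(x,\theta)=x-\sum_{k=1}^n\pi_k(\theta)(X_{n+1-k}-x),$$
and, for deterministic $(x,\theta)$, put $R_n(x,\theta)=E\|X_{n+1}-\hat X_{n+1}(x,\theta)\|^2$.

**Theorem 6.** *Let $\Theta$ be a bounded model in which $\|e^{-tD}\|\le M$ for all $t\ge0$. (This holds if $\operatorname{Re}D\ge0$.)*

*(a) Almost surely, $R(\hat\theta_n)\to R_*$ and $R_n(\bar X_n,\hat\theta_n)\to R_*$.*

*(b) We also have $E\|X_{n+1}-\hat X_{n+1}(\bar X_n,\hat\theta_n)\|^2\to R_*$ if both of the following hold:*

* *(U) The $\|\cdot\|_Y$-diameter $\delta(\eta)$ of $\{F_\theta:R(\theta)\le R_*+\eta\}$ tends to $0$ as $\eta\to0$.*
* *(T) Either $\sum_k\sup_\theta\|\pi_k(\theta)\|<\infty$, or $\sum_kk^{-1}\|\bar Y_k\|_{L^2}<\infty$.*

*Condition (U) holds in every well-specified case. Both conditions hold under the hypotheses of the corresponding statement in [DR, Theorem 4.6].*

To allow memory of either sign, fix an integer $m\ge2M+2$ and set
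$$\chi_\varepsilon(z)=\Big(\frac{1-z}{1+\varepsilon-z}\Big)^m\quad(0<\varepsilon\le1),\qquad\varepsilon_n=\frac1{\log(n+2)}.$$
For a sequence $U$, write $U_t^+=U_t1_{t\ge1}$ and $|U|_n^2=n^{-1}\sum_{t=1}^n\|U_t\|^2$. The contrast
$$L_n(\theta)=\big|(\chi_{\varepsilon_n}F_\theta)(B)X^+\big|_n^2$$
is computed by convolution with Taylor coefficients, and uses only $X_1,\dots,X_n$. Let $\tilde\theta_n$ minimize $L_n$ up to an error tending to zero almost surely.

**Theorem 7.** *For every bounded model, the estimator $\theta_n=\tilde\theta_n$ almost surely satisfies*
$$\limsup_n\|\chi_\varepsilon F_{\theta_n}\|_Y^2\le R_*\quad\text{for every }\varepsilon\in(0,1].\tag{2}$$
*Any sequence $\theta_n=(D_n,\phi_n,\vartheta_n)$ in $\Theta$ satisfying (2) has the following properties.*

*(a) If the model is compact, the distance from $\theta_n$ to the set of minimizers of $R$ tends to $0$.*

*(b) If the model is well specified and $\Sigma$ is injective, then $\pi_k(\theta_n)\to\pi_k(\theta_0)$ strongly for every $k$.*

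*(c) Assume in addition to (b) that $\operatorname{Re}D\le bI$ on $\Theta$ and $\operatorname{Re}D_0\ge aI$, where $b-a<1$. Then $D_nx\to D_0x$ for every $x\in H$.*

*The constant $1$ in (c) cannot be increased, for any estimator.*

Since $|\chi_\varepsilon|\le1$, the estimator of Theorem 6 also satisfies (2). In (c), one may take *all* triples obeying the degree and norm bounds with $\operatorname{Re}D\le\frac12I$, provided $\operatorname{Re}D_0\ge aI$ for some $a>-\frac12$. No basis or dimension reduction is needed. We do not claim rates or convergence in operator norm.

## 3. Proofs of the existence theorems

The function $\log(1-e^{-i\lambda})-\log|\lambda|$ is bounded on $0<|\lambda|\le\pi$. Hence $(1-e^{-i\lambda})^{-D}=C(\lambda)|\lambda|^{-D}$, where $C(\lambda)$ and its inverse are uniformly bounded. If $X$ has spectral density $f$ with respect to $d\lambda/2\pi$, it follows that $(1-B)^{-D}X$ exists if and only if
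$$\int_{-1}^1\big\||\lambda|^{-D}f(\lambda)|\lambda|^{-D^*}\big\|_1\,d\lambda<\infty.\tag{3}$$

We must show that different Taylor terms cannot cancel each other's singularities in (3). In [DR] this is done with the spectral theorem. We use dilations instead.

**Lemma 8.** *Let $(T_\lambda)_{\lambda>0}$ be a norm-continuous family of bounded operators on a Banach space $\mathcal X$, with $T_{\lambda\lambda'}=T_\lambda T_{\lambda'}$. Let $1\le p<\infty$ and $P(\lambda)=\sum_{n=0}^N\lambda^nx_n$ with $x_n\in\mathcal X$. Then $T_\lambda P(\lambda)$ belongs to $L^p((0,1);\mathcal X)$ if and only if each $\lambda^nT_\lambda x_n$ does.*

*Proof.* Sufficiency is the triangle inequality. For necessity, put $u(\lambda)=T_\lambda P(\lambda)$. The Vandermonde matrix $(2^{-jk})_{0\le j,k\le N}$ is invertible, so there are scalars $c_{nj}$ with $\sum_jc_{nj}2^{-jk}=1_{n=k}$. Therefore
$$\lambda^nT_\lambda x_n=\sum_{j=0}^Nc_{nj}T_\lambda P(2^{-j}\lambda)=\sum_{j=0}^Nc_{nj}T_{2^j}\,u(2^{-j}\lambda).$$
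Each term on the right is in $L^p$ if $u$ is. ∎

The next lemma is the classical Lyapunov argument; compare [Da].

**Lemma 9.** *Let $A$ be bounded and $0\le S\in S_1$. Then $u(t)=e^{tA}Se^{tA^*}$ is integrable in $S_1$ on $(0,\infty)$ if and only if $AQ+QA^*=-S$ has a trace-class solution $Q\ge0$.*

*Proof.* If $u$ is integrable, so is $u'=Au+uA^*$. Hence $u(t)\to0$, and $Q=\int_0^\infty u$ is a solution. Conversely, a solution $Q$ gives
$$\int_0^Tu(t)\,dt=Q-e^{TA}Qe^{TA^*}\le Q.$$
Take traces and let $T\to\infty$. ∎

**Proof of Theorem 1.** We have $f=hh^*$, where $h(\lambda)=\phi(z)^{-1}\vartheta(z)\Sigma^{1/2}$. The integrand in (3) is $\||\lambda|^{-D}h(\lambda)\|_2^2$. Choose an integer $N>\|D\|$. In $S_2$,
$$h(\lambda)=\sum_{n=0}^N\frac{(-i\lambda)^n}{n!}P_n\Sigma^{1/2}+O(|\lambda|^{N+1}).$$
The remainder stays bounded after multiplication by $|\lambda|^{-D}$.

Apply Lemma 8 on each side of $0$, with $\mathcal X=S_2$, $p=2$ and $T_\lambda x=\lambda^{-D}x$. Condition (3) becomes
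$$\int_0^1\lambda^{2n}\|\lambda^{-D}P_n\Sigma^{1/2}\|_2^2\,d\lambda<\infty\qquad(0\le n\le N).$$
The substitution $\lambda=e^{-t}$ identifies this integral with $J_n$. By (1), $J_n<\infty$ for all $n>\omega(D)-\frac12$. Thus conditions 1 and 2 are equivalent. Lemma 9, with $A=D-(n+\frac12)I$ and $S=P_n\Sigma P_n^*$, shows that conditions 2 and 3 are equivalent for each $n$. ∎

**Proof of Theorem 2.** Here $f(\lambda)=\sum_he^{-ih\lambda}\Gamma(h)$. For real $x$,
$$\Big|e^{-ix}-\sum_{0\le n\le r}\frac{(-ix)^n}{n!}\Big|\le2|x|^r.$$
Hence $f(\lambda)=\sum_{n\le r}(-i\lambda)^n\Omega_n/n!+O(|\lambda|^r)$ in $S_1$. By (1) and $r>2\omega(D)-1$, the remainder makes a finite contribution to (3).

Apply Lemma 8 with $\mathcal X=S_1$, $p=1$ and $T_\lambda x=\lambda^{-D}x\lambda^{-D^*}$, and substitute $\lambda=e^{-t}$. This gives the criterion. If $\omega(D)<1$, the conditions with $n\ge1$ follow from (1), and Lemma 9 applies to $\Omega_0=f(0)\ge0$.

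For sharpness, take $H=\mathbb C$, $D=d>\frac12$ and $f(\lambda)=|1-z|^{2d-1}$. This fractionally differenced noise has $\Gamma(h)=O(|h|^{-2d})$. For every $0\le r<2d-1$, the summability condition holds and $\Omega_n=i^nf^{(n)}(0)=0$ for all $n\le r$. Nevertheless, (3) diverges. ∎

**Proof of Theorem 3.** Put
$$q(x)=\int_0^\infty e^{-t}\|e^{tD}x\|^2dt,\qquad\mathcal E=\{x:q(x)<\infty\}.$$
The set $\mathcal E$ is a linear subspace. For white noise, $P_0=I$ and $P_n=0$ for $n\ge1$. If $\Sigma=\sum_i\kappa_iv_i\otimes v_i$ is a spectral decomposition, then $J_0=\sum_i\kappa_iq(v_i)$.

It follows that *$D$ is admissible exactly when $\mathcal E$ is dense*. Indeed, if $\Sigma$ is injective and $J_0<\infty$, its eigenbasis lies in $\mathcal E$. Conversely, a dense subspace contains an orthonormal basis, and we can choose sufficiently small $\kappa_i>0$.

*Necessity.* We use the Riesz projection argument familiar from Kitai's theorem on hypercyclic operators. Suppose a component of $\sigma(D)$ lies in $\{\operatorname{Re}\zeta>\frac12\}$. By compactness, so does some nonempty relatively open and closed subset of $\sigma(D)$. Let $\Pi\ne0$ be its Riesz projection. On $\Pi H$, the operators $e^{-t(D-1/2)}$ are uniformly bounded for $t\ge0$. Thus
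$$\|\Pi x\|\le Ce^{-t/2}\|e^{tD}x\|.$$
Hence $\mathcal E\subset\ker\Pi$, and $\mathcal E$ is not dense.

*Sufficiency.* We use Herrero's theorem [He]; see also [Had]. It states that a normal operator on a separable infinite-dimensional Hilbert space is a norm limit of nilpotent operators if and only if its spectrum is connected and contains $0$.

Choose a sequence $(w_j)$ in $K$ such that every tail is dense in $K$. Let $K_j$ be the component containing $w_j$, and choose $\zeta_j\in K_j$ with $\operatorname{Re}\zeta_j\le\frac12$. Let $N_j$ be a normal operator on $\ell^2$ with spectrum $K_j$. Herrero's theorem gives a nilpotent $T_j$ with $\|\zeta_jI+T_j-N_j\|\le1/j$.

Let $Vf(u)=\int_0^uf$ be the Volterra operator on $L^2(0,1)$. It is quasinilpotent and $\|V\|\le1$. Define
$$D_j=(\zeta_jI+T_j)\otimes I-j^{-1}I\otimes V,\qquad D=\bigoplus_{j\ge1}D_j.$$
Then $\|D_j-N_j\otimes I\|\le2/j$, so $D$ is bounded. It acts on a space isomorphic to $H$. A sum of commuting quasinilpotent operators is quasinilpotent, so $\sigma(D_j)=\{\zeta_j\}$.

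Let $w\notin K$ and $\delta=\operatorname{dist}(w,K)$. Every $D_j-w$ is invertible, and its inverse has norm at most $2/\delta$ once $j\ge4/\delta$. Thus $\sigma(D)\subset K$. Conversely, there are unit vectors $x_j$ with $\|(D_j-w_j)x_j\|\le3/j$. Every point of $K$ is therefore an approximate eigenvalue of $D$, and $\sigma(D)=K$.

Finally, let $f_k(u)=u^k/k!$. Summing the exponential series gives
$$e^{-tV}f_k(u)=\sum_{l\ge0}\frac{(-t)^lu^{k+l}}{l!\,(k+l)!}=(u/t)^{k/2}\,\mathsf J_k(2\sqrt{tu}),$$
where $\mathsf J_k$ is the Bessel function. Since $|\mathsf J_k|\le1$ on $\mathbb R$, we get $\|e^{-tV}f_k\|\le t^{-k/2}$. If $T_j^s=0$, then for $x\in\ell^2$ and $t\ge1$,
$$e^{-t/2}\|e^{tD_j}(x\otimes f_k)\|\le C_{j,k}\,t^{s-1-k/2}\|x\|.$$
So $x\otimes f_k\in\mathcal E$ for $k\ge2s$. The functions $f_k$ with $k\ge2s$ span a dense subspace of $L^2(0,1)$. Hence $\mathcal E$ is dense. ∎

## 4. Coefficient bounds and prediction

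In a bounded model, the polynomials have uniformly bounded coefficients and degrees. By a Neumann series, $A_\theta=\vartheta^{-1}\phi$ and $A_\theta^{-1}$ are holomorphic and uniformly bounded on a common disc of radius greater than $1$. Their Taylor coefficients therefore decay geometrically, uniformly in $\theta$.

**Lemma 10.** *In a bounded model, suppose $\|e^{-tD}\|\le Me^{-at}$ for all $t\ge0$, where $a\in\mathbb R$. For each integer $j\ge0$, the $k$th Taylor coefficient of $(1-z)^jF_\theta(z)$ is $O((1+k)^{-1-j-a})$ in norm, uniformly in $\theta$. The value $a=-M$ is always allowed.*

*Proof.* Put $N=D+(j+1)I$ and $h_k=\sum_{l=1}^k1/l=\log(1+k)+O(1)$. The $k$th coefficient of $(1-z)^{D+jI}$ is
$$\prod_{l=1}^k(I-N/l)=e^{-h_kN}\prod_{l=1}^k(I-N/l)e^{N/l}.$$
The $l$th factor of the last product has norm at most $1+C/l^2$, and $\|e^{-h_kN}\|\le Me^{-(1+j+a)h_k}$. Convolution with the geometrically decaying coefficients of $A_\theta$ preserves the resulting bound. ∎

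On the closed disc, $\operatorname{Re}(1-z)\ge0$. Consequently
$$|\chi_\varepsilon|\le1,\qquad|\chi_\varepsilon/\chi_{\varepsilon'}|\le1\quad(\varepsilon'\le\varepsilon),\qquad\lim_{\varepsilon\to0}\chi_\varepsilon(z)=1\quad(z\ne1).\tag{4}$$
The quotient in (4) extends holomorphically to a neighborhood of the closed disc. Also $\chi_\varepsilon(0)=(1+\varepsilon)^{-m}$.

**Proof of Theorem 4.** Take $M=\max(1,\|D\|)$. By Lemma 10, $\chi_\varepsilon(z)(1-z)^{-D}$ has absolutely summable Taylor coefficients. Its constant term is $(1+\varepsilon)^{-m}I$. Therefore
$$\chi_\varepsilon(B)Y_t-(1+\varepsilon)^{-m}X_t\in\mathcal H^X_{t-1}.$$
The spectral measure of $Y$ has no atom at $0$. By (4) and dominated convergence, $\chi_\varepsilon(B)Y_t\to Y_t$ in $L^2$. Thus $Y_t-X_t\in\mathcal H^X_{t-1}$, and $\mathcal H^Y_t\subset\mathcal H^X_t$.

Since $\mu(\{0\})=0$, we have $X=(1-B)^DY$. The same argument gives the reverse inclusion.

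In the ARMA case, $\phi^{-1}\vartheta$ and its inverse have summable Taylor coefficients and constant term $I$. Hence $\mathcal H^Y_{t-1}=\mathcal H^Z_{t-1}$. This space contains $Y_t-Z_t$ and is orthogonal to $Z_t$. ∎

## 5. The periodogram estimator

We use Birkhoff's theorem for Bochner integrable variables in a separable Banach space, due to Mourier [Mo]. The space $S_1$ is separable and $\|x\otimes y\|_1=\|x\|\|y\|$. Hence, almost surely, for all integers $j,k$,
$$\frac1n\sum_{t=1}^nY_{t-j}\otimes Y_{t-k}\to E[Y_{-j}\otimes Y_{-k}]\quad\text{in }S_1.\tag{5}$$

**Proof of Theorem 5.** Work on the event where (5) holds and $\bar Y_n\to0$. The Fourier coefficients of $\nu_n$ are the empirical autocovariances, so they converge in $S_1$ to those of $\nu$. In particular, the measures $\mu_n=\operatorname{tr}\nu_n$ have bounded mass. Approximation by trigonometric polynomials gives $\int f\,d\nu_n\to\int f\,d\nu$ in $S_1$ for every continuous scalar $f$. Taking traces shows that $\mu_n\to\mu$ weakly.

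Let $\Delta$ be an arc whose endpoints are not atoms of $\mu$. For continuous $f$ with $0\le f\le1_\Delta$, positivity gives
$$\Big\|\nu_n(\Delta)-\int f\,d\nu_n\Big\|_1=\int(1_\Delta-f)\,d\mu_n\to\int(1_\Delta-f)\,d\mu.$$
The limit equals $\|\nu(\Delta)-\int f\,d\nu\|_1$ and can be made arbitrarily small. Hence $\nu_n(\Delta)\to\nu(\Delta)$ in $S_1$.

Partition the circle into finitely many such arcs $\Delta_j$, each shorter than $\delta$. On each arc, replace $F$ and $G$ by their values at one point. If $C$ bounds $\mathcal F$, the norm in the theorem is at most
$$C^2\sum_j\|\nu_n(\Delta_j)-\nu(\Delta_j)\|_1+C\sum_j\big(\operatorname{osc}(F;\Delta_j)+\operatorname{osc}(G;\Delta_j)\big)(\mu_n+\mu)(\Delta_j).$$
We have $\sum_j\operatorname{osc}(F;\Delta_j)\mu(\Delta_j)\le w(\delta)$. Thus the upper limit of the supremum over $F,G$ is at most $4Cw(\delta)$. Let $\delta\to0$. ∎

**Proof of Theorem 6(a).** We have
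$$(1-z)^D=e^{D\log|1-z|}e^{iD\arg(1-z)},$$
so the functions $F_\theta$ are uniformly bounded on the closed disc. They are equicontinuous away from $z=1$, and $\mu(\{0\})=0$. Theorem 5 therefore gives $\sup_\theta|\Lambda_n(\theta)-R(\theta)|\to0$ almost surely. Hence $R(\hat\theta_n)\to R_*$.

Lemma 10, with $a=0$ and $j=0,1$, gives
$$\|\pi_k(\theta)\|\le\frac C{1+k},\qquad\|\pi_k(\theta)-\pi_{k+1}(\theta)\|\le\frac C{(1+k)^2}.\tag{6}$$
Write $G^{[n]}$ for the Taylor polynomial of degree $n$ of $G$. The difference between $F_\theta^{[n]}$ and the $n$th Fejér mean of $F_\theta$ is $(n+1)^{-1}\sum_{k\le n}k\pi_kz^k$. By (6), the $F_\theta^{[n]}$ are therefore bounded on the circle, uniformly in $n$ and $\theta$. Moreover,
$$(1-z)F_\theta^{[n]}=\big((1-z)F_\theta\big)^{[n]}-\pi_nz^{n+1},$$
so (6) gives $\|F_\theta^{[n]}(z)-F_\theta(z)\|\le C/(n|1-z|)$. By dominated convergence,
$$\sup_\theta\|F_\theta^{[n]}-F_\theta\|_Y\to0.\tag{7}$$
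The prediction error is
$$X_{n+1}-\hat X_{n+1}(x,\theta)=F_\theta^{[n]}(B)Y_{n+1}+F_\theta^{[n]}(1)(EX_0-x).\tag{8}$$
Thus $R_n(x,\theta)=\|F_\theta^{[n]}\|_Y^2+O(\|x-EX_0\|^2)$, uniformly in $n$ and $\theta$. Together with (7), this proves (a). ∎

**Proof of Theorem 6(b).** We first write all prediction errors as bounded operators applied to one random vector.

Under the first alternative in (T), put $c_k=\pi_k$ and $U_k=Y_{-k}$. Under the second, put $c_k=\pi_k-\pi_{k+1}$ and $U_k=Y_0+\dots+Y_{-k}$. In both cases there are positive numbers $a_k,u_k$ with
$$\sup_\theta\|c_k(\theta)\|\le a_k,\qquad\|U_k\|_{L^2}\le u_k,\qquad\sum_ka_ku_k<\infty.$$
Define an $\ell^2(H)$-valued variable $\xi_0$ and operators $T_\theta:\ell^2(H)\to H$ by
$$\xi_0=\big(\sqrt{a_k/u_k}\,U_k\big)_{k\ge0},\qquad T_\theta x=\sum_k\sqrt{u_k/a_k}\,c_k(\theta)x_k.$$
Both $E\|\xi_0\|^2$ and $\|T_\theta\|^2$ are at most $\sum_ka_ku_k$. Moreover,
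$$\sup_\theta\|F_\theta^{[n]}(B)Y_0-T_\theta\xi_0\|\to0\quad\text{in }L^2.\tag{9}$$
In the first case, this is a tail estimate. In the second, use the summation by parts formula $F_\theta^{[n]}(B)Y_0=\sum_{k<n}c_kU_k+\pi_nU_n$, together with (6) and $\|U_n\|_{L^2}=o(n)$.

By (7) and (9), $T_\theta\xi_0=F_\theta(B)Y_0$. Let $\xi_t$ be the time shift of $\xi_0$. By (8) and (9), it suffices to show that $E\|T_{\hat\theta_n}\xi_{n+1}\|^2\to R_*$.

Let $\kappa_i$ be the positive eigenvalues of $E[\xi_0\otimes\xi_0]$, with orthonormal eigenvectors $v_i$. Let $\Pi_N$ project onto those with $i\le N$. For all bounded $T$ and all $x$, Cauchy–Schwarz gives
$$\|Tx\|\le\Big(\sum_i\kappa_i\|Tv_i\|^2\Big)^{1/2}\Big(\sum_{i\le N}\frac{|\langle x,v_i\rangle|^2}{\kappa_i}\Big)^{1/2}+\|T\|\,\|x-\Pi_Nx\|.\tag{10}$$
For $T=T_\theta-T_{\theta'}$, the first factor equals $\|F_\theta-F_{\theta'}\|_Y$.

Fix $\eta>0$ and a deterministic $\theta'$ with $R(\theta')\le R_*+\eta$. Apply (10) on the event $\{R(\hat\theta_n)\le R_*+\eta\}$. The complementary event has probability tending to $0$. Its contribution vanishes in $L^2$, because the $\xi_t$ are identically distributed and square integrable. Hence
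$$\limsup_n\|(T_{\hat\theta_n}-T_{\theta'})\xi_{n+1}\|_{L^2}\le\delta(\eta)\sqrt N+C\Big(\sum_{i>N}\kappa_i\Big)^{1/2}.$$
Also $E\|T_{\theta'}\xi_{n+1}\|^2=R(\theta')\in[R_*,R_*+\eta]$. Let $\eta\to0$ and then $N\to\infty$. This proves the convergence.

It remains to check the last two assertions. In the well-specified case, (7) gives $(F_\theta-F_{\theta_0})(B)Y_0\in\mathcal H^Y_{-1}$. By Theorem 4,
$$R(\theta)=\operatorname{tr}\Sigma+\|F_\theta-F_{\theta_0}\|_Y^2,$$
which implies (U).

In [DR], the model is compact and the best predictor in it is assumed unique. The map $\theta\mapsto F_\theta$ is continuous for $\|\cdot\|_Y$ by dominated convergence, so (U) follows. There, either $D=0$ throughout, or $\operatorname{Re}D\ge aI$ with a common $a>0$. The coefficients then decay geometrically or, by Lemma 10, as $O(k^{-1-a})$. So (T) holds. ∎

## 6. Proof of Theorem 7

Bounding a singular contrast from below by a regularized one is an idea of Hannan [Ha]. We implement it with scalar causal filters, which commute with all operator coefficients.

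For $G=\sum_kg_kz^k$, put $\|G\|_W=\sum_k(1+k)\|g_k\|$. This norm is submultiplicative, and $\|(1+\varepsilon-z)^{-1}\|_W\le2\varepsilon^{-2}$. Lemma 10, with $a=-M$ and $j=m$, therefore gives
$$\|\chi_\varepsilon\|_W+\sup_\theta\|\chi_\varepsilon F_\theta\|_W\le C\varepsilon^{-2m}.\tag{11}$$
The coefficients of $\chi_\varepsilon F_\theta$ sum to $0$, since $\|F_\theta(z)\|\le C|1-z|^{-M}$ on the disc.

We need two inequalities. If $s$ is scalar, holomorphic near the closed disc, and bounded there by $1$, then
$$|s(B)U^+|_n\le|U|_n.\tag{12}$$
Indeed, replacing $U^+$ by $U1_{[1,n]}$ does not change the left side, and Parseval's identity applies.

Next, put $U^\sharp=\sup_{k\ge1}k^{-1}\sum_{j=0}^{k-1}\|U_{-j}\|$. This is almost surely finite for an integrable stationary sequence. Since
$$\sum_{t\ge1}\sum_{k\ge t}\|g_k\|\|U_{t-k}\|\le\|G\|_WU^\sharp,$$
we have
$$|G(B)U-G(B)U^+|_n\le n^{-1/2}\|G\|_WU^\sharp.\tag{13}$$

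**Step 1: uniform convergence for fixed $\varepsilon$.** On the event (5), for every $\varepsilon$,
$$\sup_\theta\Big|\,|(\chi_\varepsilon F_\theta)(B)X^+|_n-\|\chi_\varepsilon F_\theta\|_Y\Big|\to0.\tag{14}$$
To prove this, write $G=\chi_\varepsilon F_\theta$. The filter $G(B)$ annihilates constants. By (11) and (13), applied to the constant sequence $EX_0$, we may replace $X^+$ by $Y^+$.

Replacing $G$ by $G^{[K]}$ changes $|G(B)Y^+|_n$ by at most $K^{-1}\|G\|_W|Y|_n$. It changes $\|G\|_Y$ by at most $K^{-1}\|G\|_W\|Y_0\|_{L^2}$. For fixed $K$,
$$|G^{[K]}(B)Y^+|_n^2=\sum_{j,k\le K}\operatorname{tr}\Big[g_j\Big(\frac1n\sum_{t=1}^nY^+_{t-j}\otimes Y^+_{t-k}\Big)g_k^*\Big].$$
By (5), this converges to $\|G^{[K]}\|_Y^2$, uniformly over coefficients of bounded operator norm. Letting $K\to\infty$ proves (14).

**Step 2: an upper bound for the contrast.** We may assume $R_*<\infty$. Fix $\theta$ with $R(\theta)<\infty$, and let $e=F_\theta(B)Y$. By (4), $e_t$ is the $L^2$ limit of $(\chi_\varepsilon F_\theta)(B)Y_t$. It is thus a fixed measurable function of $(X_t,X_{t-1},\dots)$. Hence $e$ is stationary and ergodic, and $|e|_n^2\to R(\theta)$ almost surely.

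Almost surely, $(\chi_{\varepsilon_n}F_\theta)(B)X=\chi_{\varepsilon_n}(B)e$ for all $n$. Apply (13) to both sides, then (11) and (12):
$$L_n(\theta)^{1/2}\le|e|_n+Cn^{-1/2}\varepsilon_n^{-2m}(X^\sharp+e^\sharp).$$
Thus $\limsup_nL_n(\theta)\le R(\theta)$ almost surely. Using a countable minimizing sequence for $R$, we obtain $\limsup_nL_n(\tilde\theta_n)\le R_*$ almost surely.

**Step 3: proof of (2) and (a).** Once $\varepsilon_n\le\varepsilon$, (4) and (12) give
$$|(\chi_\varepsilon F_{\tilde\theta_n})(B)X^+|_n^2\le L_n(\tilde\theta_n).$$
Steps 1 and 2 now prove (2).

In a compact model, let $\theta$ be a limit point of a sequence satisfying (2). Fatou's lemma gives $\|\chi_\varepsilon F_\theta\|_Y^2\le R_*$. Applying it again as $\varepsilon\to0$ gives $R(\theta)\le R_*$. This proves (a).

**Step 4: proof of (b).** Here $R_*\le R(\theta_0)=\operatorname{tr}\Sigma$. Put
$$G_n=F_{\theta_n}F_{\theta_0}^{-1}\Sigma^{1/2}.$$
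Since $m>2M$, the $S_2$-valued function $\chi_\varepsilon G_n$ is holomorphic in the disc and continuous on its closure. Its norm in the Hardy space $H^2(S_2)$ is $\|\chi_\varepsilon F_{\theta_n}\|_Y$. Its value at $0$ is $(1+\varepsilon)^{-m}\Sigma^{1/2}$. Parseval's identity and (2) give
$$\limsup_n\big\|\chi_\varepsilon G_n-(1+\varepsilon)^{-m}\Sigma^{1/2}\big\|_{H^2}^2\le\big(1-(1+\varepsilon)^{-2m}\big)\operatorname{tr}\Sigma.$$
Evaluation at a point $|z|<1$ is continuous on $H^2$. Letting $\varepsilon\to0$ shows that $G_n(z)\to\Sigma^{1/2}$ in $S_2$.

The range of $\Sigma^{1/2}$ is dense, and the operators $F_{\theta_n}(z)$ are uniformly bounded on compact subsets of the open disc. Hence
$$F_{\theta_n}(z)F_{\theta_0}(z)^{-1}\to I\quad\text{strongly, for each }|z|<1.\tag{15}$$
Thus $F_{\theta_n}(z)\to F_{\theta_0}(z)$ strongly. Cauchy's formula and dominated convergence prove (b).

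**Step 5: proof of (c).** For $t\ge0$, put $z_t=1-e^{-t}$ and
$$U_n(t)=e^{-tD_n}e^{tD_0},\qquad V_n(t)=A_{\theta_n}(z_t)^{-1}A_{\theta_0}(z_t).$$
For each fixed $t$, (15) gives
$$U_n(t)-V_n(t)=A_{\theta_n}(z_t)^{-1}\big[F_{\theta_n}(z_t)F_{\theta_0}(z_t)^{-1}-I\big]A_{\theta_0}(z_t)\to0$$
strongly. The functions $A_{\theta_n}^{-1}A_{\theta_0}$ are uniformly Lipschitz on the closed disc. Therefore $\|V_n(t+s)-V_n(t)\|\le Ce^{-t}$ for $s\ge0$.

We also have the identity
$$U_n(s)-I=e^{tD_n}\big[U_n(t+s)-U_n(t)\big]e^{-tD_0},$$
which does not require $D_n$ and $D_0$ to commute. The assumptions on real parts give $\|e^{tD_n}\|\le e^{bt}$ and $\|e^{-tD_0}\|\le e^{-at}$. Hence, for every $x\in H$,
$$\limsup_n\|(U_n(s)-I)x\|\le Ce^{(b-a-1)t}\|x\|.$$
Letting $t\to\infty$ shows that $U_n(s)\to I$ strongly.

Finally, $\|U_n(s)-I-s(D_0-D_n)\|\le Cs^2$ for $0<s\le1$, uniformly in $n$. Thus $\limsup_n\|(D_n-D_0)x\|\le Cs\|x\|$. Let $s\to0$.

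**Step 6: sharpness.** On $\mathbb C^2$, for $c>0$, take
$$P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad P'=\begin{pmatrix}1&c\\0&0\end{pmatrix},\qquad\phi(z)=\begin{pmatrix}1&-cz\\0&1\end{pmatrix}.$$
The matrices $P$ and $P'$ are idempotent, so
$$(1-z)^{P'}=I-zP'=\phi(z)(I-zP)=\phi(z)(1-z)^P.$$
Put $D=P-\frac34I$ and $D'=P'-\frac34I$. The parameters $(D,\phi,I)$ and $(D',I,I)$ define the same process. It exists by Theorem 1, since $\omega(D)=\frac14$.

The spectra of $\operatorname{Re}D$ and $\operatorname{Re}D'$ lie in a common interval of length $\sqrt{1+c^2}$, which is arbitrarily close to $1$. Since $D\ne D'$, no estimator can be consistent at both parameters. ∎
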